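\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\bN}{\bar{\mathcal N}}
\newcommand{\cF}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\VM}{\mathrm{vm}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of complete convergence for the $q$-voter model and other cancellative voter model perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $q$-voter model a site changes type at rate $f^q$, where $f$ is the fraction of its neighbours that disagree with it. Cox and Perkins proved a complete convergence theorem with coexistence for monotone, cancellative, finite range voter model perturbations on $\Z^2$ with a positive drift parameter $\Theta_3$. They applied it to $q$-voter models with at most eight neighbours and $q<1$ near $1$. Their proof goes through a super-Brownian limit theorem. We give a short proof which uses only standard facts about random walks and oriented percolation. It works in all dimensions $d\ge2$ at once and does not need monotonicity.

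The main step couples the annihilating dual with a branching random walk, and gives a block estimate at positive density. We also show that every $q$-voter model with $0<q<1$ is cancellative. This removes the restriction on the neighbourhood, as Cox and Perkins conjectured.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The \textit{q}-voter model}

Let $d\ge2$. A \emph{neighbourhood} is a finite set $\cN=-\cN\subset\Z^d\setminus\{0\}$ which generates the group $\Z^d$. We put $\bN=\cN\cup\{0\}$. For $q>0$, the $q$-voter model is the spin-flip system $\xi_t\in\{0,1\}^{\Z^d}$ with rates
\[
c^{(q)}(x,\xi)=\Big(\frac1{|\cN|}\sum_{y\in\cN}1\{\xi(x+y)\ne\xi(x)\}\Big)^q .
\]
The constant configurations $\zero$ and $\one$ are traps. The case $q=1$ is the voter model, which clusters when $d=2$. Taking $q<1$ favours whichever type is locally rare, and one asks whether an arbitrarily small advantage of this kind is enough for the two types to coexist.

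Agarwal, Simper and Durrett \cite{ASD} studied this question on large three-dimensional tori. On $\Z^2$ it was answered by Cox and Perkins \cite{CP25}, for $|\cN|\le8$, as a consequence of a general complete convergence theorem. Earlier theorems of this kind are due to Handjani \cite{H99} for threshold voter models, Sturm and Swart \cite{SS} for the rebellious voter model, and Cox and Perkins \cite{CP14} for Lotka-Volterra models and for cancellative perturbations in $d\ge3$. Our purpose is to give a short proof of the general theorem of \cite{CP25}. Results of that paper are numbered here as in its arXiv version.

\subsection{Complete convergence for the \textit{q}-voter model}

Consider a spin-flip system with traps $\zero$ and $\one$, started from $\xi$. Let $\beta_0(\xi)$ and $\beta_1(\xi)$ be the probabilities of hitting these traps in finite time, and let $\beta_\infty=1-\beta_0-\beta_1$. We say that the \emph{complete convergence theorem with coexistence} (CCT) holds if there is a stationary law $\nu_{1/2}$ such that:
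\begin{itemize}
\item[(i)] $\nu_{1/2}$ is invariant under translations and under the interchange of $0$ and $1$ (so it has density $1/2$), and $\nu_{1/2}$-a.s.\ there are infinitely many sites of each type;
\item[(ii)] from every initial state $\xi$, the law of $\xi_t$ converges weakly as $t\to\infty$ to
\[
\beta_0(\xi)\delta_{\zero}+\beta_\infty(\xi)\nu_{1/2}+\beta_1(\xi)\delta_{\one};
\]
\item[(iii)] $\beta_\infty(\xi)>0$ for all $\xi\notin\{\zero,\one\}$.
\end{itemize}

\begin{theorem}\label{t:q}
For every $d\ge2$ and every neighbourhood $\cN$ there is a $q_c<1$ such that the CCT holds for the $q$-voter model when $q_c<q<1$.
\end{theorem}

For $|\cN|\le8$ this is Theorem~1.1 of \cite{CP25}. The general case is Conjecture~1.4 there.

\subsection{The general theorems}

Let $p$ be a symmetric, irreducible probability kernel on $\Z^d$ with support in $\cN$. The corresponding voter model has rates $c^\VM(x,\xi)=\sum_yp(y)1\{\xi(x+y)\ne\xi(x)\}$. A \emph{finite range voter model perturbation} is a family of translation invariant rates
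\[
c_\vep=c^\VM+\vep c^*_\vep,\qquad 0<\vep\le\vep_0,
\]
with traps $\zero$ and $\one$, such that $c^*_\vep(0,\xi)$ depends only on $\xi|_{\bN}$ and converges as $\vep\to0$. In \cite{CP25}, $p$ and $\cN$ are also required to have isotropic covariance, which we will not need.

We identify $\xi$ with the spin configuration $\sigma=2\xi-1$, and write $\sigma(A)=\prod_{x\in A}\sigma(x)$ for finite $A$. A rate function is \emph{cancellative} if
\begin{equation}\label{e:canc}
c(x,\xi)=\sum_{\emptyset\ne B\subset\bN}w(B)\,1\{\sigma(x)\ne\sigma(x+B)\}\qquad\text{for some weights }w(B)\ge0 .
\end{equation}
This is (3.1) of \cite{CP25} in different notation. The term $B=\{0\}$ vanishes, so we take $w(\{0\})=0$.

The drift parameter of \cite{CP25} is defined for $d=2$ as follows. For $A\subset\cN$ let $r^s(A)=\lim_{\vep\to0}c^*_\vep(0,1_A)$. Given disjoint non-empty finite sets $A_0,A_1,A_2$, start coalescing rate one $p$-walks from all their points. Let $K_3(A_0,A_1,A_2)$ be the limit as $t\to\infty$ of $(\log t)^3$ times the probability that the classes which have coalesced by time $t$ are exactly $A_0,A_1,A_2$. Then
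\begin{equation}\label{e:Theta}
\Theta_3=\sum_{\emptyset\ne A\subset\cN}r^s(A)\Big[\sum_{A_1\sqcup A_2=\bN\setminus A}K_3(A,A_1,A_2)-\sum_{A_1\sqcup A_2=A}K_3(\bN\setminus A,A_1,A_2)\Big],
\end{equation}
where the inner sums are over unordered partitions into two non-empty sets. The existence of the limits $K_3$ (Proposition~1.6 of \cite{CP25}) is needed only to make sense of the next statement. Our proof would be unchanged if $K_3$ were any symmetric real-valued function.

\begin{theorem}\label{t:main}
Let $\{c_\vep\}$ be a cancellative finite range voter model perturbation on $\Z^2$ with $\Theta_3>0$. Then the CCT holds for $c_\vep$ for all sufficiently small $\vep>0$.
\end{theorem}

This is the main result (Theorem~1.9) of \cite{CP25}, without its hypothesis of monotonicity. We deduce Theorems~\ref{t:q} and~\ref{t:main} from the following one.

\begin{theorem}\label{t:gen}
Fix $d\ge2$, $\cN$, $p$ and $\kappa>0$. There is an $\vep_1>0$ such that the CCT holds for the rates
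\begin{equation}\label{e:normal}
c(x,\xi)=c^\VM(x,\xi)+\vep\sum_Bb(B)\,1\{\sigma(x)\ne\sigma(x+B)\}
\end{equation}
whenever $0<\vep<\vep_1$ and $b$ is a probability on the subsets of $\bN$ of odd size with $\sum_{|B|\ge3}b(B)\ge\kappa$.
\end{theorem}

\subsection{A branching random walk approximation}

Like \cite{CP14} and \cite{CP25}, we compare the boxes that contain plenty of both types with oriented percolation. In \cite{CP25} the required block estimate is obtained at a density of order $1/\log(1/\vep)$, where fluctuations persist in the limit. This calls for convergence to super-Brownian motion, and then for a comparison with a killed process. We work at a small \emph{fixed} density. There a law of large numbers holds even for $d=2$, and it can be read off from the dual process.

The dual of \eqref{e:normal} is a system of annihilating walks in which a particle at $x$ is replaced, at rate $\vep$, by particles on $x+B$. In the plane almost all such families collapse to a single particle. The survival probability of a family varies slowly in time, however, so a family which lasts for a while is likely to last much longer. This lets us couple the dual with an ordinary branching random walk, and two moments of that walk give the block estimate. No exact asymptotics are needed.

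Several ingredients have precedents. Approximating a dual by a branching random walk goes back to Durrett and Neuhauser \cite{DN}, and was done for voter model perturbations in $d\ge3$ in \cite{CDP}. In the plane it was done for coalescing duals of models with selection, with a logarithmic loss in the branching rate, in \cite{DZ} and \cite{EFPS}. The survival of planar branching annihilating walks at small branching rates was predicted by Cardy and T\"auber \cite{CT}. Our dyadic recursion in Section~\ref{s:arw}, and the use of a time step a power of a logarithm below the main scale, are suggested by \cite{CMP}. The parity argument in Lemma~\ref{l:parity} is a version of one of Bramson, Ding and Durrett \cite{BDD}, which is also used in \cite{CP14}. The proofs in \cite{H99,SS,CP14} need the size of a surviving dual to tend to infinity. By using stopping times we only need it to be unbounded, which is elementary.

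Apart from textbook material on random walks, branching processes and graphical constructions, we quote only two classical percolation results, stated in Section~\ref{s:perc}. The super-Brownian limit theorem of \cite{CP25}, which also covers non-cancellative models, is neither used nor recovered.

Section~\ref{s:arw} contains the slow variation estimate. In Section~\ref{s:canc} we introduce the dual and reduce Theorems~\ref{t:q} and~\ref{t:main} to Theorem~\ref{t:gen}. The latter is proved in Section~\ref{s:cct}, assuming the block estimate, Theorem~\ref{t:block}. The coupling is built in Section~\ref{s:brw}, and Theorem~\ref{t:block} is proved in Section~\ref{s:block}.

Throughout, $|x|$ is the supremum norm and $\dTV$ is the total variation distance between laws. Constants $C$ may change from line to line and depend only on $d,\cN,p,\kappa$. An \emph{odd set} is a set of odd size.

\section{Survival estimates for annihilating random walks}\label{s:arw}

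Let $X_t$ be the rate one $p$-walk started at $0$, and let $p_t(x)=P(X_t=x)$. We use the following standard bounds for $t\ge1$:
\begin{gather}
p_t(x)\le Ct^{-d/2}\ \text{ for all }x,\qquad p_t(x)\ge C^{-1}t^{-d/2}\ \text{ for }|x|\le4\sqrt t,\label{e:lclt}\\
E\sup_{s\le t}|X_s|^4\le Ct^2,\label{e:doob}\\
\dTV(z+X_t,X_t)\le C|z|/\sqrt t.\label{e:grad}
\end{gather}
The first line is the local limit theorem (see \cite[Chapter~2]{LL}) and the second is Doob's inequality. If $p(z)>0$, \eqref{e:grad} follows by shifting the Poisson number of $z$-jumps by one, and a general $z$ is a sum of at most $C|z|$ such steps.

The difference of two independent walks is a $p$-walk of rate two. So by \eqref{e:lclt}, the mean time that two walks from the same site spend together up to time $t\ge2$ is
\begin{equation}\label{e:green}
g(t):=\int_0^tp_{2s}(0)\,ds\ge C^{-1}t^{1-d/2}\log t .
\end{equation}

Let $\eta^A_t$ be the set occupied by independent walks started on $A$, where two walks are removed when they meet. If $A$ is odd, then so is $\eta^A_t$, and
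\[
\mu_A(t)=E|\eta^A_t|-1
\]
is non-negative and non-increasing. It is strictly positive if $|A|\ge3$.

\begin{lemma}\label{l:slow}
There are $a,s_0>1$ such that for all odd $B\subset\bN$ with $|B|\ge3$, and all $s_0\le s\le t$,
\[
\mu_B(s)\ge(\log s)^{-a},\qquad \mu_B(s)-\mu_B(t)\le C\,\frac{\log(4t/s)}{\log s}\,\mu_B(s).
\]
\end{lemma}

\begin{proof}
Let $t\ge2$. By the strong Markov property, two independent walks whose starting points differ by $z$ meet during $[t/2,3t/2]$ with probability at most
\[
\frac1{g(t)}\int_{t/2}^{5t/2}p_{2s}(z)\,ds\le\frac C{\log t}.
\]
Let $A\subset\Z^d$ be odd with $3\le|A|\le|\bN|$. Then $\mu_A(t)-\mu_A(2t)$ is twice the mean number of annihilations in $(t,2t]$. The mean number of pairs of particles present at time $t/2$ is at most $|\bN|\mu_A(t/2)$. Hence $u_k=\mu_A(2^k)$ satisfies
\[
u_k-u_{k+1}\le\frac Dk\,u_{k-1},\qquad k\ge1,
\]
for a positive integer $D$ which does not depend on $A$. Suppose that
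\begin{equation}\label{e:start}
u_{k_0-1}\le2u_{k_0}\quad\text{for some }k_0\ge4D.
\end{equation}
Then induction gives
\begin{equation}\label{e:ratio}
u_{k+1}\ge(1-2D/k)u_k\ge u_k/2\quad\text{for all }k\ge k_0,
\end{equation}
and so $\inf_{k\ge1}k^{4D}u_k>0$.

If the points of $A$ are far enough apart, then with probability at least $1/2$ there is no annihilation by time $2^{4D}$, and \eqref{e:start} holds with $k_0=4D$. The process $\eta^B$ can reach such a set $A$. Indeed, fix $y$ with $p(y)>0$ and move the particles one at a time by jumps of $y$, in decreasing order of their inner product with $y$, each much less far than the one before. Therefore $\mu_B(t)\ge\mu_B(t+1)\ge P(\eta^B_1=A)\mu_A(t)$, and $\inf_{k\ge1}k^{4D}\mu_B(2^k)>0$. This gives the first bound with $a=4D+1$.

It also shows that $\mu_B(2^k)$ does not decay geometrically, so \eqref{e:start} and \eqref{e:ratio} hold for $B$. Thus $\mu_B(2^k)\ge(1-2D(k-j)/j)\mu_B(2^j)$ for $k\ge j\ge k_0$. Take $j=\lfloor\log_2s\rfloor$ and $k=\lceil\log_2t\rceil$ to get the second bound.
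\end{proof}

\section{Cancellative processes and the \textit{q}-voter model}\label{s:canc}

\subsection{The annihilating dual}\label{s:dual}

We build the process \eqref{e:normal} from independent Poisson processes of marks, as in \cite{G79}. At each site $x$, \emph{voter marks} with label $\{y\}$ arrive at rate $p(y)$, and \emph{rare marks} with label $B$ arrive at rate $\vep b(B)$. At a mark of either kind with label $B$, the spin $\sigma(x)$ is replaced by $\sigma(x+B)$.

For a finite set $A$, the dual $\zeta^A_s$ starts from $A$ and reads the marks backwards from time $t$. A mark with label $B$ at an occupied site $x$ changes $\zeta$ to $(\zeta\setminus\{x\})\triangle(x+B)$, and marks at other sites are ignored. This is a non-explosive Markov chain which preserves the parity of $|\zeta|$ and is absorbed at $\emptyset$. Between the rare marks it encounters, it evolves as $\eta$. Checking one mark at a time gives
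\begin{equation}\label{e:dual}
\sigma_t(A)=\sigma_0(\zeta^A_t),\qquad\text{and so}\qquad F_t(\sigma,A):=E_\sigma[\sigma_t(A)]=E[\sigma(\zeta^A_t)] .
\end{equation}
Write $\zeta^x=\zeta^{\{x\}}$, and say that two duals \emph{meet} when they occupy a common site at the same time. Two properties follow from the construction.
\begin{itemize}
\item[(D1)] $\zeta^A_s$ is the symmetric difference of the sets $\zeta^x_s$, $x\in A$. In particular it lies in their union.
\item[(D2)] Duals use different marks until they meet. So the $\zeta^x$, $x\in A$, can be coupled to agree with independent duals up to the first time that two of these meet.
\end{itemize}

\subsection{Proof of Theorem~\ref{t:main}}

Theorem~\ref{t:gen} is assumed for the rest of this section. The voter model is cancellative, with weights $w^\VM(\{y\})=p(y)$ and $w^\VM(B)=0$ for $|B|>1$.

\begin{lemma}\label{l:reduce}
Let $\{c_\vep\}$ be a cancellative finite range voter model perturbation on $\Z^d$, $d\ge2$. Its weights vanish on sets of even size and satisfy $w_\vep=w^\VM+\vep w^*+o(\vep)$ for some function $w^*$. If $w^*(B)\ne0$ for some $B$ with $|B|\ge3$, then the CCT holds for all small $\vep$.
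\end{lemma}

\begin{proof}
The first claim holds because $\sum_{|B|\text{ even}}w_\vep(B)=c_\vep(0,\zero)=0$. Next,
\[
c_\vep(0,\xi)=\tfrac12\sum_Bw_\vep(B)\big(1-\sigma(B\triangle\{0\})\big),
\]
and the functions $\sigma\mapsto\sigma(A)$ are orthonormal for the uniform measure on $\{-1,1\}^{\bN}$. So each $w_\vep(B)$ is a fixed linear functional of $c_\vep(0,\cdot)$, which gives the expansion.

Choose $C_0$ so that $w_\vep\ge(1-C_0\vep)w^\VM$ for small $\vep$. Then $w_\vep/(1-C_0\vep)-w^\VM$ is non-negative and has total mass $\vep'=O(\vep)$. Under the last hypothesis, its mass on sets with $|B|\ge3$ is at least a positive constant times $\vep$. So $c_\vep/(1-C_0\vep)$ has the form \eqref{e:normal}, with $\vep'$ in place of $\vep$ and with $\kappa$ independent of $\vep$. Theorem~\ref{t:gen} applies, and a linear time change does not affect the CCT.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
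As in Section~5 of \cite{CP25}, group the terms of \eqref{e:Theta} by the partition $\{A_0,A_1,A_2\}$ of $\bN$ which they involve, where $0\in A_0$. This partition occurs in the first inner sum for $A=A_1$ and $A=A_2$, and in the second for $A=A_1\cup A_2$. Hence
\[
\Theta_3=\sum_{\{A_0,A_1,A_2\}}K_3(A_0,A_1,A_2)\big[r^s(A_1)+r^s(A_2)-r^s(A_1\cup A_2)\big].
\]
If $w^*$ vanished on all sets with $|B|\ge3$, then $r^s(A)=\sum_{y\in A}w^*(\{y\})$ would be additive and $\Theta_3$ would be $0$. Now apply Lemma~\ref{l:reduce}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:q}}

Rates of the form $1-e^{-sj}$, where $j$ is the number of disagreeing neighbours, were shown to be cancellative by Cox and Durrett \cite{CD91}. The $q$-voter rates are mixtures of these, by the integral formula familiar from Schoenberg's work on powers of metrics \cite{Sch}. Together with the known cases $q=0,1$, this settles Conjecture~3.4 of \cite{CP25}. The dimension plays no role.

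\begin{proposition}\label{p:qcanc}
The $q$-voter model is cancellative for every $\cN$ and every $0<q<1$.
\end{proposition}

\begin{proof}
Let $n=|\cN|$, $j=|\{y\in\cN:\sigma(y)\ne\sigma(0)\}|$ and $\theta_s=(1-e^{-s})/2$. For $I\subset\cN$ let $B_I$ be whichever of $I$ and $I\cup\{0\}$ is odd, so that $\prod_{y\in I}\sigma(0)\sigma(y)=\sigma(0)\sigma(B_I)$. Expanding the product in $e^{-sj}=\prod_{y\in\cN}(1-\theta_s+\theta_s\sigma(0)\sigma(y))$ gives
\[
1-e^{-sj}=2\sum_{\emptyset\ne I\subset\cN}\theta_s^{|I|}(1-\theta_s)^{n-|I|}\,1\{\sigma(0)\ne\sigma(B_I)\}.
\]
Since $j^q=\frac q{\Gamma(1-q)}\int_0^\infty(1-e^{-sj})s^{-1-q}\,ds$, we obtain \eqref{e:canc} with
\begin{equation}\label{e:qweights}
w(B_I)=\frac{2q\,n^{-q}}{\Gamma(1-q)}\int_0^\infty\theta_s^{|I|}(1-\theta_s)^{n-|I|}s^{-1-q}\,ds .
\end{equation}
These weights are positive and finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:q}]
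The rates $c^{(1-\vep)}$ are differentiable in $\vep$ at $0$, so they form a finite range voter model perturbation with $p$ uniform on $\cN$. They are cancellative by Proposition~\ref{p:qcanc}. Take $|I|=2$ in \eqref{e:qweights}, so that $|B_I|=3$. The integral is bounded away from $0$ as $\vep\to0$, and $1/\Gamma(\vep)\sim\vep$. So $w^*(B_I)>0$, and Lemma~\ref{l:reduce} applies.
\end{proof}

\section{Complete convergence from a block estimate}\label{s:cct}

From now on the rates are those of Theorem~\ref{t:gen}, and ``small $\vep$'' is always uniform in $b$. Given $L\in\N$ and $\delta>0$, define boxes $Q_z=Lz+\{0,\dots,L-1\}^d$ for $z\in\Z^d$, and let
\[
\mathcal M(\sigma)=\Big\{z\in\Z^d:\Big|L^{-d}\sum_{x\in Q_z}\sigma(x)\Big|\le1-\delta\Big\}.
\]
We call $Q_z$ \emph{mixed} if $z\in\mathcal M(\sigma)$.

\begin{theorem}\label{t:block}
There are $\delta\in(0,1/2)$ and $R\in\N$ such that the following holds. For every $\gamma>0$ and all small enough $\vep$ there are $L\ge2$ and $\tau>0$ such that, for each initial state $\sigma$ with $0\in\mathcal M(\sigma)$, there is an event $G_\sigma$ with these properties:
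\begin{itemize}
\item[(a)] $G_\sigma$ is determined by the marks in $[-RL,RL]^d\times[0,\tau]$;
\item[(b)] $P(G_\sigma)\ge1-\gamma$;
\item[(c)] $\mathcal M(\sigma_\tau)\supset\{-1,0,1\}^d$ on $G_\sigma$.
\end{itemize}
\end{theorem}

This is proved in Section~\ref{s:block}. We assume it in the present section.

\subsection{Comparison with oriented percolation}\label{s:perc}

We quote two results. The first is Theorem~0.0 of Liggett, Schonmann and Stacey \cite{LSS}.
\begin{itemize}
\item[(P1)] Given $k\in\N$ and $\theta'<1$ there is a $\gamma>0$ such that every $k$-dependent $\{0,1\}$-valued field on $\Z^d$, whose variables each equal $1$ with probability at least $1-\gamma$, stochastically dominates product measure with density $\theta'$.
\end{itemize}
The second concerns oriented percolation on $\{(j,n)\in\Z\times\Z_+:j+n\text{ even}\}$, where the bonds from $(j,n)$ to $(j\pm1,n+1)$ are open independently with probability $\theta$. For $J\subset2\Z$, let $O^J_n$ be the set of $j$ such that an open path leads from $J\times\{0\}$ to $(j,n)$. See Durrett \cite{Dur84} for the following.
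\begin{itemize}
\item[(P2)] There is a $\theta<1$ such that $\phi(K):=2\sup_{|J|\ge K}P(O^J\text{ dies out})\to0$ as $K\to\infty$, and such that $\min O^{\{0\}}_n\to-\infty$ and $\max O^{\{0\}}_n\to\infty$ a.s.\ on the event that $O^{\{0\}}$ survives.
\end{itemize}
Paths which cross must share a site, so $O^{\{j\}}_n$ agrees with $O^{2\Z}_n$ between its extreme points. Reversing time gives $P(O^{2\Z}_{2n}\cap J'=\emptyset)=P(O^{J'}_{2n}=\emptyset)$. Hence (P2) implies that for $J,J'\subset2\Z$ of size $K$,
\begin{equation}\label{e:op}
\limsup_{n\to\infty}P(O^J_{2n}\cap J'=\emptyset)\le P(O^J\text{ dies out})+P(O^{J'}\text{ dies out})\le\phi(K).
\end{equation}

Take $\gamma$ from (P1) with $k=2R+1$ and $\theta'=1-(1-\theta)^2$. For the rest of this section we fix $b$, an $\vep$ small enough for Theorem~\ref{t:block} to apply with this $\gamma$, and the corresponding $L$ and $\tau$.

\begin{lemma}\label{l:perc}
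Let $K\in\N$.
\begin{itemize}
\item[(a)] $P_\sigma(|\mathcal M(\sigma_{K\tau})|\ge K)$ is bounded away from $0$ on $\{\sigma:\mathcal M(\sigma)\ne\emptyset\}$.
\item[(b)] If $|\mathcal M(\sigma)|\ge K$ and $I\subset\Z^d$ has $|I|\ge K$, then $\limsup_nP_\sigma(\mathcal M(\sigma_{2n\tau})\cap I=\emptyset)\le\phi(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the sites of $\Z^d\times\Z_+$ be open independently with probability $\theta'$. Given $W_0\subset\Z^d$, let $W_{n+1}$ be the union of the sets $z+\{-1,0,1\}^d$ over those $z\in W_n$ for which $(z,n)$ is open.

For $z\in\mathcal M(\sigma)$ consider the indicator of the event of Theorem~\ref{t:block}, translated to $Q_z$. For other $z$ use the constant $1$. This field is $(2R+1)$-dependent, so by (P1), $\mathcal M(\sigma_\tau)$ stochastically dominates $W_1$ if $W_0\subset\mathcal M(\sigma)$. The chain $W$ is monotone in its initial state. By induction and the Markov property, $\mathcal M(\sigma_{n\tau})$ therefore dominates $W_n$ for each $n$. This gives (a).

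For (b) we may take $|W_0|=|I|=K$. Choose a self-avoiding nearest neighbour path $(z_i)_{i\in\Z}$ through all points of $W_0\cup I$, by snaking through a large cube and adding two rays. The map $(j,n)\mapsto(z_{\lfloor j/2\rfloor},n)$ is one-to-one on $\{j+n\text{ even}\}$. Declare the image of $(j,n)$ open when at least one bond out of $(j,n)$ is open, which has probability $\theta'$. If $J=\{2i:z_i\in W_0\}$, then $W_n$ contains the image of $O^J_n$. Now apply \eqref{e:op} with $J'=\{2i:z_i\in I\}$.
\end{proof}

\subsection{A parity estimate}

Call $x$ and $y$ \emph{adjacent} if $p(y-x)>0$. Fix a finite connected set $\Lambda\supset Q_0+\bN$, and let $\Lambda^+=\Lambda+\bN$. A \emph{copy} is a voter mark by which a site of $\Lambda$ takes the spin of an adjacent site of $\Lambda$. There is a $\rho\in(0,1/2)$ such that for all $s\in[\tau,3\tau]$ and every list of at most $|\Lambda|$ copies, including the empty list,
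\begin{equation}\label{e:list}
P(\text{the marks in $\Lambda^+\times[0,s]$ are exactly those on the list, in that order})\ge\rho .
\end{equation}
On such an event the spins in $\Lambda^+\setminus\Lambda$ do not change, and no mark outside $\Lambda^+$ reads a spin in $\Lambda$. So the evolution outside $\Lambda$ does not depend on the list. The same is true for translates of $\Lambda$.

\begin{lemma}\label{l:parity}
There are numbers $\psi(K)\to0$ such that if $|\mathcal M(\sigma)|\ge K$ and $K\le|A|<\infty$, then
\[
\limsup_{t\to\infty}|F_t(\sigma,A)|\le\psi(K).
\]
\end{lemma}

\begin{proof}
Let $n_0$ be the number of $z$ for which $Lz+\Lambda^+$ intersects $\Lambda^+$. We first show that for $s\in[\tau,3\tau]$,
\begin{equation}\label{e:parity}
|F_s(\sigma,A)|\le(1-2\rho)^{k/n_0}\quad\text{if at least $k$ mixed boxes of $\sigma$ intersect $A$}.
\end{equation}
Choose at least $k/n_0$ of these boxes $Q_z$ so that the regions $Lz+\Lambda^+$ are disjoint. In each $Lz+\Lambda$ there is a self-avoiding path which ends at a point of $A$ and starts at a site of the opposite spin. Copy the first spin along this path, and stop as soon as a spin in $A$ has changed. This list of copies changes exactly one spin in $A$, while the empty list changes none.

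By \eqref{e:list}, the marks in each chosen region can be sampled as follows, independently of the other marks. With probability $2\rho$ we toss a fair coin to select one of the two lists, and condition on that list. Otherwise we use the remaining part of the law. If a coin is tossed in some region, then given the marks outside that region, $\sigma_s(A)$ is equally likely to be $1$ or $-1$. So $|F_s(\sigma,A)|$ is at most the probability that no coin is tossed, which proves \eqref{e:parity}.

Now let $\sigma,A$ be as in the statement and let $k\in\N$. At least $K/L^d$ boxes intersect $A$. Divide them into $k$ groups of size at least $K'=\lfloor K/(kL^d)\rfloor$, and apply Lemma~\ref{l:perc}(b) to each group. Write $t=2n\tau+s$ with $s\in[\tau,3\tau)$. The Markov property at time $2n\tau$ and \eqref{e:parity} give
\[
\limsup_{t\to\infty}|F_t(\sigma,A)|\le(1-2\rho)^{k/n_0}+k\phi(K').
\]
Let $\psi(K)$ be the infimum over $k$ of the right-hand side.
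\end{proof}

\subsection{Proof of Theorem~\ref{t:gen}}

Let $\vartheta(A)=P(\zeta^A\text{ hits }\emptyset)$, which is $0$ for odd $A$. If the initial spins are independent and fair, then $E[\sigma_t(A)]=P(\zeta^A_t=\emptyset)\to\vartheta(A)$ by \eqref{e:dual}. The functions $\sigma\mapsto\sigma(A)$ span the cylinder functions, so this process has a weak limit $\nu_{1/2}$, with $\int\sigma(A)\,d\nu_{1/2}=\vartheta(A)$. This law is stationary by the Feller property, and it inherits the two invariances in (i). Property (ii) is equivalent to
\begin{equation}\label{e:goal}
\lim_{t\to\infty}F_t(\sigma,A)=\beta_1(\sigma)+(-1)^{|A|}\beta_0(\sigma)+\beta_\infty(\sigma)\vartheta(A)\quad\text{for all $\sigma$ and finite $A$}.
\end{equation}
To prove it, run the process from $\sigma$ and an independent dual from $A$, and stop each when it is absorbed or large:
\begin{align*}
U_K&=\inf\{t\in\tau\Z_+:\sigma_t\text{ is constant or }|\mathcal M(\sigma_t)|\ge K\},\\
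V_K&=\inf\{t\ge0:\zeta_t=\emptyset\text{ or }|\zeta_t|\ge K\}.
\end{align*}

\emph{Both times are a.s.\ finite.} A non-constant configuration has two adjacent sites with opposite spins, so it is non-constant on some $Lz+\Lambda$. By at most $|\Lambda|$ copies we can make it identically $1$ there, or identically $-1$. A copy changes the sum of the spins in $Q_z$ by at most $2$. So along one of these two lists the sum takes a value in $\{-1,0,1\}$, and then $Q_z$ is mixed. By \eqref{e:list} and Lemma~\ref{l:perc}(a),
\begin{equation}\label{e:reach}
\inf_{\sigma\text{ non-constant}}P_\sigma\big(|\mathcal M(\sigma_{(K+1)\tau})|\ge K\big)>0,
\end{equation}
and so $U_K<\infty$ a.s.

For the dual, fix $y$ with $p(y)>0$, and $B$ with $|B|\ge3$ and $b(B)>0$. A particle which maximizes the inner product with $y$ can get clear of the others by a fixed number of $y$-jumps, and then branch according to $B$. This increases $|\zeta|$. Repeating this at most $K$ times, we see that $P(V_K\le1)$ is bounded away from $0$ uniformly in the initial set. So $V_K<\infty$ a.s.

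\emph{Convergence.} Apply the Markov property at $U_K$, then \eqref{e:dual}, and then the strong Markov property at $V_K$. This shows that as $t\to\infty$,
\[
F_t(\sigma,A)=E\big[F_{t-U_K-V_K}(\sigma_{U_K},\zeta_{V_K})\,;\,U_K+V_K\le t\big]+o(1).
\]
The integrand is $1$ if $\sigma_{U_K}\equiv1$, and is $(-1)^{|A|}$ if $\sigma_{U_K}\equiv-1$. Denote the probabilities of these two events by $\beta_1^K$ and $\beta_0^K$. If $\sigma_{U_K}$ is not constant and $\zeta_{V_K}=\emptyset$, the integrand is $1$. In the remaining case Lemma~\ref{l:parity} applies. By Fatou's lemma,
\begin{equation}\label{e:stopped}
\limsup_{t\to\infty}\Big|F_t(\sigma,A)-\beta^K_1-(-1)^{|A|}\beta^K_0-(1-\beta^K_0-\beta^K_1)P(\zeta_{V_K}=\emptyset)\Big|\le\psi(K).
\end{equation}
Now let $K\to\infty$. A dual which dies has bounded size, so $P(\zeta_{V_K}=\emptyset)\to\vartheta(A)$. A state with infinitely many mixed boxes is a.s.\ never absorbed, since infinitely many of them receive no mark in any given bounded time interval. So $\sup_n|\mathcal M(\sigma_{n\tau})|<\infty$ a.s.\ on the event of absorption, and $\beta^K_i\to\beta_i(\sigma)$ for $i=0,1$. Thus \eqref{e:stopped} gives \eqref{e:goal}.

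\emph{Survival and coexistence.} Let $|\mathcal M(\sigma)|\ge K$ and let $|A|\ge K$ be even. Comparing \eqref{e:goal} with Lemma~\ref{l:parity}, we get
\[
\beta_\infty(\sigma)(1-\vartheta(A))\ge1-\psi(K).
\]
For large $K$ this shows that $\beta_\infty(\sigma)>0$, and (iii) follows from \eqref{e:reach}. It also shows that $\vartheta(A)\to0$ uniformly as $|A|\to\infty$. So for finite sets $\Delta\uparrow\Z^d$,
\[
\nu_{1/2}(\sigma\equiv1)\le\int\prod_{x\in\Delta}\frac{1+\sigma(x)}2\,d\nu_{1/2}=2^{-|\Delta|}\sum_{A\subset\Delta}\vartheta(A)\to0 .
\]
By symmetry $\nu_{1/2}$ charges neither trap. By translation invariance it does not charge the countably many configurations in which one type occupies a finite non-empty set. This completes the proof of (i). \qed

\section{Coupling the dual with a branching random walk}\label{s:brw}

In the last two sections all limits are as $\vep\to0$, uniformly in $b$. Let $\eta_t$ be the annihilating system started from a random set with law $b$, and let $\mu(t)=E|\eta_t|-1$. With $a$ as in Lemma~\ref{l:slow}, set
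\[
\ell=\log(1/\vep),\qquad T=\vep^{-1}\ell^{-a-1},\qquad S=T\ell^{-2a-2},
\]
\[
\lambda=\vep\mu(S),\qquad h=\lambda T,\qquad L=\lceil\lambda^{-1/2}\rceil .
\]
Here $T$ is the length of one step of the coupling, $S$ is the age at which the size of a family is recorded, and $\lambda$ is the effective growth rate of the dual. Lemma~\ref{l:slow} gives $\kappa\ell^{-a}\le\mu(S)\le|\cN|$ and $\mu(S)-\mu(T)\le C\mu(S)\ell^{-1}\log\ell$. Therefore
\begin{equation}\label{e:scales}
\vep T=\sqrt{S/T}=o(\mu(S)),\qquad\mu(S)-\mu(T)=o(\mu(S)),\qquad h\to0,\qquad\log(1/h)=o(\ell).
\end{equation}

Let $N$ have the law of $|\eta_S|$, so that $1\le N\le|\bN|$. Let $Z^x_t$ be the following branching random walk, started with one particle at $x$. Particles move as independent rate one $p$-walks. At rate $\vep$, each is replaced by an independent number, distributed as $N$, of particles at its own site. We view $Z^x_t$ as a multiset, and $Z^A$ is the union of independent such processes started on $A$.

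Note that $\vep E(N-1)=\lambda$ and $\vep E[N(N-1)]\le C\lambda$. For $f\ge0$ the usual moment formulas read
\begin{align}
E\sum_{y\in Z^x_t}f(y)&=e^{\lambda t}Ef(x+X_t),\label{e:m1}\\
E\sideset{}{'}\sum_{y,y'\in Z^x_t}f(y-y')&=\vep E[N(N-1)]\int_0^te^{\lambda(t+u)}Ef(X_{2u})\,du .\label{e:m2}
\end{align}
The primed sum is over ordered pairs of distinct particles, and $t-u$ is the time at which their ancestral lines separate. Formula \eqref{e:m1} also holds for functions of the ancestral path.

\subsection{Estimates for one step}

Let $\pi(z)$ be the probability that independent duals started at $0$ and $z$ meet by time $T$.

\begin{lemma}\label{l:step}
\begin{itemize}
\item[(a)] $\dTV(\zeta^0_T,Z^0_T)=o(h)$.
\item[(b)] $P(\zeta^0\text{ leaves }[-L,L]^d\text{ by time }T)=o(h)$.
\item[(c)] $\sum_z\pi(z)\le CT^{d/2}/\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let both processes follow the same walk $X$ up to an independent exponential time $U$ of rate $\vep$. At that time $\zeta^0$ encounters its first rare mark and $Z^0$ has its first replacement. A second such event occurs by time $T$ with probability at most $C(\vep T)^2$, which is $o(h)$ by \eqref{e:scales}. Suppress all these later events. Then on $\{U\le T\}$ the two states at time $T$ are $X_U+\eta_{T-U}$ and $X_U+Y_{T-U}$, where $Y$ consists of $N$ independent walks started at $0$. So
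\begin{equation}\label{e:onestep}
\dTV(\zeta^0_T,Z^0_T)\le o(h)+\vep\int_0^T\dTV(\eta_u,Y_u)\,du .
\end{equation}

Let $2S\le u\le T$. Couple $\eta_S$ and $Y_S$ so that they have the same number of particles, and pair these particles off. By \eqref{e:doob}, the distances within the pairs have a sum of mean at most $C\sqrt S$. Now suppress the annihilations of $\eta$ during $(S,u]$. This changes $\eta_u$ with probability at most $\mu(S)-\mu(T)$. Each system then consists of independent walks run for time $u-S\ge u/2$, and we can apply \eqref{e:grad} to each pair. This gives
\[
\dTV(\eta_u,Y_u)\le\mu(S)-\mu(T)+C\sqrt{S/u},
\]
a bound which is trivial for $u<2S$. By \eqref{e:scales}, the last term in \eqref{e:onestep} is therefore $\vep T\,o(\mu(S))=o(h)$.

(b) Unless there is a second rare mark, $\zeta^0$ is covered by the walk $X$ and at most $|\bN|$ further walks started on $X_U+\bN$. By \eqref{e:doob} the probability in question is at most $o(h)+CT^2/L^4$, and $T/L^2\le h$.

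(c) Suppress all annihilations in the two duals. This gives larger, independent branching random walks $\bar\zeta^0$ and $\bar\zeta^z$, whose mean sizes up to time $2T$ are at most $e^{2|\cN|\vep T}\le C$. When they first meet, pick one particle of each at a common site. Neither is replaced in the next $T$ units of time with probability $e^{-2\vep T}$, and given this they spend a mean time $g(T)$ together. Writing $\bar\zeta_s(y)$ for the number of particles at $y$, we get
\[
\pi(z)e^{-2\vep T}g(T)\le\int_0^{2T}\sum_yE\bar\zeta^0_s(y)\,E\bar\zeta^z_s(y)\,ds .
\]
By translation invariance, the sum over $z$ of the right-hand side is at most $CT$. Now use \eqref{e:green} and $\log T\sim\ell$.
\end{proof}

\subsection{The coupling on the branching time scale}

Fix $t_*\ge2$, and let $M=\lceil t_*/h\rceil$ and $\tau=MT$. For small $\vep$ we have $t_*\le\lambda\tau=Mh\le t_*+1$. Constants $C_*$ may also depend on $t_*$.

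\begin{proposition}\label{p:couple}
\begin{itemize}
\item[(a)] $\dTV\big((\zeta^0_{nT})_{n\le M},(Z^0_{nT})_{n\le M}\big)\to0$.
\item[(b)] For $r\in\N$, $P(\zeta^0\text{ leaves }[-(r+1)L,(r+1)L]^d\text{ by time }\tau)\le C_*r^{-4}+o(1)$.
\item[(c)] If $y$ is uniform on $Q_0$, the probability that independent duals started at $x$ and $y$ meet by time $\tau$ tends to $0$, uniformly in $x$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By (D1), (D2) and Lemma~\ref{l:step}(a), for every finite set $A$,
\[
\dTV(\zeta^A_T,Z^A_T)\le|A|\,o(h)+\sideset{}{'}\sum_{y,y'\in A}\pi(y-y').
\]
Couple the two chains optimally at each step for as long as they agree. The probability that they disagree by step $M$ is then at most
\[
\sum_{n<M}\Big(o(h)E|Z^0_{nT}|+E\sideset{}{'}\sum_{y,y'\in Z^0_{nT}}\pi(y-y')\Big).
\]
The first terms add up to $o(1)$ by \eqref{e:m1}. By \eqref{e:lclt} and Lemma~\ref{l:step}(c), $E\pi(X_{2u})\le C\min\{1,\ell^{-1}(T/u)^{d/2}\}$. Use this in \eqref{e:m2} and substitute $u=Tv$. Since $d\ge2$, the second terms add up to at most
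\[
C_*Mh\int_0^M\min\{1,\ell^{-1}v^{-d/2}\}\,dv\le C_*\int_0^1\min\{1,\ell^{-1}v^{-d/2}\}\,dv+C_*\frac{\log M}\ell .
\]
This tends to $0$, by bounded convergence and \eqref{e:scales}.

For the other two parts we use an elementary bound. Let $(\cF_n)$ be a filtration, and suppose $P(E_n\mid\cF_n)\le\alpha_n$, where $\alpha_n$ is $\cF_n$-measurable. Then for each $\alpha>0$,
\begin{equation}\label{e:union}
P\Big(\bigcup_{n<M}E_n\Big)\le\alpha+P\Big(\sum_{n<M}\alpha_n>\alpha\Big),
\end{equation}
because $\sum_nP(E_n,\ \alpha_0+\dots+\alpha_n\le\alpha)\le\alpha$. So the probability of the union tends to $0$ if $\sum_{n<M}\alpha_n\to0$ in probability. Below, $\cF_n$ is the history of the dual or duals up to time $nT$.

(b) Particles of $Z^0$ never die. By the path version of \eqref{e:m1} and by \eqref{e:doob}, $Z^0$ therefore leaves $[-rL,rL]^d$ by time $\tau$ with probability at most $C_*r^{-4}$. By (a), the same bound holds up to $o(1)$ for $\zeta^0$ observed at the times $nT$. Let $E_n$ be the event that during $[nT,(n+1)T]$ the dual visits a site at distance more than $L$ from $\zeta^0_{nT}$. By (D1) and Lemma~\ref{l:step}(b) we can take $\alpha_n=|\zeta^0_{nT}|\,o(h)$. With $Z^0$ in place of $\zeta^0$, the sum of the $\alpha_n$ has mean $o(1)$. So by (a) the sum tends to $0$ in probability, and \eqref{e:union} gives (b).

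(c) Call the two duals $\zeta^x$ and $\tilde\zeta^y$, and let $E_n$ be the event that they meet during $[nT,(n+1)T]$. By (D1) we can take
\[
\alpha_n=\sum_{x'\in\zeta^x_{nT}}\ \sum_{y'\in\tilde\zeta^y_{nT}}\pi(y'-x').
\]
To show that $\sum_{n<M}\alpha_n\to0$ in probability, we may by (a) replace the duals with independent branching random walks. Then, averaging over $y$ first and using Lemma~\ref{l:step}(c), the mean of the sum is at most
\[
Me^{2\lambda\tau}L^{-d}\sum_z\pi(z)\le C_*Mh^{d/2}/\ell\le C_*/\ell .
\]
Now apply \eqref{e:union}.
\end{proof}

\section{Proof of Theorem~\ref{t:block}}\label{s:block}

We use $L$ and $\tau$ from Section~\ref{s:brw}. The constants $t_*$, $\delta$ and $r$ will be chosen in that order, independently of $\vep$, $b$ and $\gamma$. Let $Q_0$ be mixed for $\sigma$. All estimates below are uniform in such $\sigma$.

\emph{The mean.} Let $m_t(x)=E\prod_{y\in Z^x_t}\sigma(y)$. Replacements with $N>1$ occur at rate at most $\lambda$, so with probability at least $e^{-1}$, $Z^x$ is a single walk up to time $1/\lambda$. By \eqref{e:lclt} there is thus a $c_1\in(0,1)$, depending only on $p$, such that $P(Z^x_{1/\lambda}=\{y\})\ge c_1L^{-d}$ for all $x,y\in Q_0$. Hence
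\[
|m_{1/\lambda}(x)|\le1-c_1+c_1\Big|L^{-d}\sum_{y\in Q_0}\sigma(y)\Big|\le1-c_1\delta\qquad\text{for }x\in Q_0 .
\]
Now let $x\in Q_z$ with $|z|\le1$. Put $s=\tau-1/\lambda$, and let $H$ be the number of particles of $Z^x_s$ in $Q_0$. By the branching property,
\[
|m_\tau(x)|=\Big|E\prod_{y\in Z^x_s}m_{1/\lambda}(y)\Big|\le E(1-c_1\delta)^H\le1-c_1\delta\,EH+\delta^2E[H(H-1)].
\]
We have $1\le t_*-1\le\lambda s\le t_*$, and each $y\in Q_0$ satisfies $|y-x|\le2L\le4\sqrt s$. So \eqref{e:m1} and \eqref{e:lclt} give
\[
EH\ge C^{-1}e^{\lambda s}L^ds^{-d/2}\ge C^{-1}e^{t_*-1}t_*^{-d/2}.
\]
Choose $t_*$ so large that this forces $c_1EH\ge5$. By \eqref{e:m2}, $E[H(H-1)]\le C_*$. Choose $\delta\in(0,1/4)$ with $C_*\delta\le1$. Then $|m_\tau(x)|\le1-4\delta$, and by \eqref{e:dual} and Proposition~\ref{p:couple}(a),
\begin{equation}\label{e:mean}
|E_\sigma\sigma_\tau(x)|\le1-4\delta+o(1)\qquad\text{for }x\in Q_z,\ |z|\le1 .
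\end{equation}

\emph{The event.} Run all the duals $\zeta^x$ back from time $\tau$, using the same marks. Let $\chi_x$ be the indicator that $\zeta^x$ stays within distance $(r+1)L$ of $x$ throughout. By Proposition~\ref{p:couple}(b) we can choose $r$ so that $E(1-\chi_x)\le\delta$ for small $\vep$. Define
\[
\Sigma_z=L^{-d}\sum_{x\in Q_z}\chi_x\,\sigma(\zeta^x_\tau),\qquad\Sigma'_z=L^{-d}\sum_{x\in Q_z}(1-\chi_x),
\]
\[
G_\sigma=\big\{|\Sigma_z|+\Sigma'_z\le1-\delta\text{ for all }z\in\{-1,0,1\}^d\big\}.
\]
A dual reads marks only at the sites it occupies, so $\chi_x$ and $\chi_x\sigma(\zeta^x_\tau)$ are determined by the marks within distance $(r+1)L$ of $x$. This gives (a) of Theorem~\ref{t:block} with $R=r+3$. Since $\sigma_\tau(x)=\sigma(\zeta^x_\tau)$, the average of $\sigma_\tau$ over $Q_z$ is at most $|\Sigma_z|+\Sigma'_z$ in absolute value. This gives (c).

\emph{Its probability.} By \eqref{e:mean} and the choice of $r$,
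\[
|E\Sigma_z|+E\Sigma'_z\le1-2\delta+o(1)\qquad\text{for }|z|\le1 .
\]
In both $\Sigma_z$ and $\Sigma'_z$, the summand indexed by $x$ is a function of the path of $\zeta^x$ and is bounded by $1$. By (D2), the covariance of the summands indexed by $x$ and $y$ is at most twice the probability that independent duals started at $x$ and $y$ meet by time $\tau$. So the variances of $\Sigma_z$ and $\Sigma'_z$ tend to $0$, by Proposition~\ref{p:couple}(c) and translation invariance. Chebyshev's inequality now shows that $P(G_\sigma)\to1$, which gives (b). \qed

\end{document}
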